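\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The Stretch Factor of Planar Delaunay Triangulations\\ Is at Most 1.594}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The stretch factor of a Delaunay triangulation measures how much longer a shortest route along its edges can be than the straight segment. Its worst-case value is at least $1.5932$, and Mo, Cheng and Ding recently proved the upper bound $1.5949$ by verifying a potential of four variables on about a million boxes. We improve the upper bound to $1.594$, which removes more than half of the remaining gap. Instead of treating all chains of disks, we study an extremal one. A \emph{tightness theorem}, proved by M\"obius deformations and the maximum principle, shows that every edge of this chain lies on a shortest path. A \emph{second variation} then splits the chain into two growing parts and one central piece. For such a chain a potential of one variable suffices. Ours is a quadratic spline with $23$ nodes, and its numerical verification consists of two tables printed in the paper.
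\end{abstract}

\section{Introduction}

Let $S$ be a finite set of points in the plane. A triangulation $\cD$ of $S$ is \emph{Delaunay} if no point of $S$ lies strictly inside the circumcircle of one of its triangles. Write $d_{\cD}(u,v)$ for the distance between $u,v\in S$ along the edges of $\cD$. The \textbf{\emph{stretch factor}} of $\cD$ is the largest value of $d_{\cD}(u,v)/|u-v|$ over $u\ne v$. Its supremum $t_{\cD}$ over all Delaunay triangulations is unknown. Table~\ref{tab:history} lists the successive bounds.

\begin{table}[ht]
\centering
\begin{tabular}{@{}llll@{}}
\toprule
& Year & Bound & Reference\\
\midrule
Lower bounds & 1989 & $\pi/2$ & Chew \cite{chew}\\
& 2009 & $1.5846$ & Bose, Devroye, L\"offler, Snoeyink and Verma \cite{bose}\\
& 2011 & $1.5932$ & Xia and Zhang \cite{xz}\\
\midrule
Upper bounds & 1987 & $\approx5.08$ & Dobkin, Friedman and Supowit \cite{dfs}\\
& 1989 & $\approx2.42$ & Keil and Gutwin \cite{kg}\\
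& 2011 & $1.998$ & Xia \cite{xia}\\
& 2026 & $1.59485994$ & Mo, Cheng and Ding \cite{mcd}\\
& 2026 & $1.594$ & Theorem~\ref{thm:main}\\
\bottomrule
\end{tabular}
\caption{Bounds on $t_{\cD}$, by year of first appearance.}\label{tab:history}
\end{table}

\begin{maintheorem}\label{thm:main}
If $\cD$ is a Delaunay triangulation of a finite set $S\subset\R^2$, then
\[
d_{\cD}(u,v)\le 1.594\,|u-v|\qquad\text{for all }u,v\in S.
\]
\end{maintheorem}

The interval known to contain $t_{\cD}$ thus shrinks from length about $0.00166$ to length $0.0008$. The proof does not use the computation of \cite{mcd}.

\paragraph{Consequences.}
Every finite planar point set has a plane spanner of stretch at most $1.594$. Every guarantee stated as a multiple of $t_{\cD}$ improves accordingly; see \cite[Table~2]{mcd} for examples.

\paragraph{Obstacles to a Sharper Bound.}
As in \cite{xia,mcd}, we replace the triangulation by the chain of circumdisks along the segment $[u,v]$. The common chord of two consecutive disks is a \emph{gate}. The potential of \cite{mcd} must be valid at every gate of every chain, so it depends on four variables. Its authors report that their function appears to leave only about $2\cdot10^{-6}$ of room in the constant. We remove three of the variables by proving that most gates cannot occur in an extremal chain.

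\subsection{Overview of Our Method}

Assume that the theorem fails, and take a chain of largest ratio among those with a bounded number of disks. We allow rectangles to be inserted between disks without counting them. The proof has three ingredients.
\begin{enumerate}
\item \emph{Tightness} (Section~\ref{sec:extremal}). M\"obius maps give each disk one complex parameter, and the ratio of each path is plurisubharmonic in these parameters. An edge on no shortest path would leave a complex direction in which to increase the ratio. Hence the distances from $u$ to the two ends of a gate differ by exactly its length.
\item \emph{One central piece} (Section~\ref{sec:structure}). Suppose that two separate deformations each gain to second order when only horizontal progress is counted. They can be combined so that $u$ and $v$ stay level, which gives a true gain. This cannot happen, and it follows that the gates grow from both ends toward one piece.
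\item \emph{A potential of one angle} (Sections~\ref{sec:function} and~\ref{sec:propagation}). Along a growing part, the excess of length over progress is bounded by a function of the tilt of the gate. We prove this for all admissible directions of measuring progress at once. A suitable direction gives a contradiction at the central piece (Section~\ref{sec:proof}).
\end{enumerate}

\subsection{Related Work}

Disk chains are due to Xia \cite{xia}. So is the idea of splitting a chain at a gate end that obstructs the segment; Lemma~\ref{lem:cut} is a quantitative version. Xia also showed that the terminal $v$ may be placed where the routes along the last two arcs have equal length.

Mo, Cheng and Ding \cite{mcd} is the closest earlier work. We use their form of the reduction, their angles $\theta,\varphi,\psi$, and their idea of charging length minus a multiple of progress to a potential on gates.

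Our rectangles are suggested by the example in convex position of Bose et al.\ \cite{bose}, which joins two half-disks by a strip. Xia and Zhang \cite{xz} studied the largest ratio for $n$ disks and conjectured that a worst chain shares the properties of their examples. As we recall it, these properties include the tightness established in Theorem~\ref{thm:tight} for our extremal chains.

\section{Disk Chains and the Reduction}\label{sec:chains}

We identify the plane with $\mathbb C$ and fix $U=1.594$.

A \emph{disk chain} \cite[Definition~2.1]{mcd} consists of disks $O_1,\dots,O_n$ and real points $u<v$, with $u\in\partial O_1$ and $v\in\partial O_n$, subject to four conditions.
\begin{itemize}
\item The circles $\partial O_j$ and $\partial O_{j+1}$ meet in exactly two points $a_j,b_j$, with $\Im a_j>0>\Im b_j$.
\item The real parts of the centers strictly increase.
\item The segments $[a_j,b_j]$ cross $(u,v)$ at strictly increasing points.
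\item Along the upper arc of $O_j$, traversed from its left real point to its right one, $a_{j-1}$ does not come after $a_j$. The same holds for $b_{j-1},b_j$ on the lower arc.
\end{itemize}
Put $a_0=b_0=u$ and $a_n=b_n=v$. Let $P$ be the length of a shortest path from $u$ to $v$ made of the arcs $a_{j-1}a_j$, the arcs $b_{j-1}b_j$ and the segments $[a_j,b_j]$. The following is the only result that we import.

\begin{theorem}[Reduction; {\cite[Theorem~2.4]{mcd}}, after \cite{xia}]\label{thm:reduction}
If $P\le U|u-v|$ for every disk chain, then every Delaunay triangulation has stretch factor at most $U$.
\end{theorem}

We enlarge the class of chains slightly.

\begin{definition}[Pieces]
A \textbf{\emph{cell}} is given by a circle with center $o$ and radius $r$, and by the points
\[
a^\pm=o-re^{i(\varphi^\pm-\theta^\pm)},\qquad b^\pm=o-re^{i(\varphi^\pm+\theta^\pm)},
\]
where $0\le\theta^-<\theta^+\le\pi$ and $|\varphi^+-\varphi^-|\le\theta^+-\theta^-$. Its \emph{entry} is $[a^-,b^-]$ and its \emph{exit} is $[a^+,b^+]$. They have half-lengths $h^\pm=r\sin\theta^\pm$ and forward normals $e^{i\varphi^\pm}$. Its upper and lower \emph{rails} are the arcs $a^-a^+$ and $b^-b^+$, of lengths
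\begin{equation}\label{eq:rails}
r\bigl[(\theta^+-\theta^-)\mp(\varphi^+-\varphi^-)\bigr].
\end{equation}
The cell is the convex region bounded by these chords and arcs.

A \textbf{\emph{spacer}} is a rectangle whose exit is its entry translated by $we^{i\varphi}$, where $e^{i\varphi}$ is the forward normal and $w>0$ is the \emph{width}. Its other two sides are its rails, and we set $\theta^\pm=\pi/2$. Cells and spacers are called \emph{pieces}.
\end{definition}

\begin{definition}[Chains]
A \textbf{\emph{chain}} consists of pieces $K_1,\dots,K_k$, with no two consecutive spacers, and terminals $u=0$ and $v=\ell>0$. For $j<k$, the exit of $K_j$ is the entry of $K_{j+1}$. It is called the \emph{gate} $G_j=[a_j,b_j]$, and we require
\begin{equation}\label{eq:chain}
\Im a_j>0>\Im b_j,\qquad \theta_j^+\ge\theta_{j+1}^- .
\end{equation}
If $K_1$ is a cell, then $\theta_1^-=0$ and its entry is the point $u$. If $K_1$ is a spacer, then $u$ is an end of its entry, and the entry is counted as part of the rail through the other end. The terminal $v$ is treated symmetrically, with $\theta_k^+=\pi$ for a cell.

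Let $d(z)$ be the distance from $u$ to $z$ in the graph of rails and gates, and let $P=d(v)$. The \emph{ratio} of the chain is $P/\ell$.
\end{definition}

Similar copies of chains are also regarded as chains. At a gate we take $|\varphi|<\pi/2$. If $M$ is the midpoint of a gate, an adjacent cell has center
\begin{equation}\label{eq:center}
o=M+h\cot\theta\,e^{i\varphi}.
\end{equation}
So centers advance exactly when $\theta$ drops across the gate. Every disk chain is therefore a chain without spacers, with the same $P$.

A simple path from $u$ to $v$ uses exactly one rail of each piece, since the two rails form a cut. A chain of one piece has ratio at most $\pi/2$. We use two symmetries: reflection in $\R$, and \emph{reversal} $z\mapsto\ell-z$, which reverses the order of the pieces and replaces $\theta$ by $\pi-\theta$.

The next lemma, proved in Appendix~\ref{app:cut}, keeps extremal chains from degenerating.

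\begin{lemma}[Cutting]\label{lem:cut}
Let $z$ be an end of $G_j$, let $O$ be the disk of a cell adjacent to $G_j$, and let $\delta$ be the distance from $z$ to $O\cap\R$. Then $O\cap\R\subset[u,v]$. Suppose that $R\ge\pi/2$ bounds the ratio of all chains with no more pieces and no more cells than $K_1,\dots,K_j$, and likewise for $K_{j+1},\dots,K_k$. Then $P\le R(\ell+2\delta)$.
\end{lemma}

One end of the gate lies on the shorter arc of $\partial O$ over the chord $O\cap\R$. For this end,
\begin{equation}\label{eq:sagitta}
\delta\le\min\bigl(\ell/2,\ \ell^2/(4r)\bigr).
\end{equation}

\section{Extremal Chains Are Tight}\label{sec:extremal}

From now on we assume, for a contradiction, that some chain has ratio greater than $U$.

\subsection{Existence}

\begin{proposition}[Extremal chain]\label{prop:extremal}
There is a chain of at least two pieces, with ratio $\Gamma\in(U,2\pi]$, such that:
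\begin{enumerate}
\item[\textup{(E1)}] no chain with at most as many cells has a larger ratio;
\item[\textup{(E2)}] $\theta_j^+>\theta_{j+1}^-$ whenever $K_j$ and $K_{j+1}$ are cells;
\item[\textup{(E3)}] there is at most one spacer, and it satisfies $\Gamma\cos\varphi=1$;
\item[\textup{(E4)}] $\Gamma\cos\varphi\ge1$ at every gate with $\theta_j^+\ge\pi/2\ge\theta_{j+1}^-$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $n$ be least such that the supremum $\Gamma$ of the ratios of chains with at most $n$ cells exceeds $U$. If a chain has $n\ge2$ cells, cut it after its first cell. Lemma~\ref{lem:cut} and \eqref{eq:sagitta} bound its ratio by $2U$. A chain with one cell has at most three pieces, and two cuts bound its ratio by $4\cdot\pi/2$. So $\Gamma\le2\pi$.

Consider only chains with at most $n$ cells. They have at most $2n+1$ pieces. Let $k\ge2$ be least such that the supremum over chains with at most $k$ pieces is $\Gamma$, and let $\Gamma'<\Gamma$ be the supremum for fewer pieces. Take a maximizing sequence with $\ell=1$ and a fixed sequence of $k$ piece types.

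By Lemma~\ref{lem:cut} with $R=\Gamma'$, all the distances $\delta$ are eventually bounded away from $0$. So the radii are bounded below, and by \eqref{eq:sagitta} also above. The widths are at most $1$, since $[u,v]$ crosses each spacer. Hence a subsequence converges, and the limiting gate ends are not real.

In the limit, delete any cell with $\theta^-=\theta^+$ and any spacer of width $0$. Merge consecutive spacers, and consecutive cells on the same circle. These operations preserve \eqref{eq:chain} and do not decrease $P$. Since $\Gamma'<\Gamma$, none of them occurs. This proves (E1) and (E2), and shows that the maximizers of this type with $\ell=1$ form a compact set.

Widening a spacer by $s$ adds $s$ to $P$ and $se^{i\varphi}$ to $v-u$. Both signs of $s$ are allowed, so $\Gamma\cos\varphi=1$. At a gate between cells as in (E4), we can insert a spacer of small width, which gives (E4).

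Finally, if there are spacers, choose a maximizer that minimizes $w/h$ for the first one. Suppose that there is a second. The two angles $\varphi$ are equal or opposite. Narrow the first spacer by a small $s$. Widen the second by $s$ if the angles are equal, and narrow it by $s$ otherwise. The pair $(P,\ell)$ is unchanged or decreases by $(2s,2s/\Gamma)$. The ratio is still $\Gamma$, contrary to our choice.
\end{proof}

We fix this chain. Call a cell \emph{free} unless it meets the spacer with angle $\theta=\pi/2$. By (E2), any small change in the shape of a free cell gives a chain, once the parts before and after it are reattached by similarities.

\subsection{The First Variation}

\begin{lemma}[First variation]\label{lem:first}
There is a probability distribution on the shortest simple paths with the following property. Let $K$ be a cell, and let $\lambda$ be the probability of using its upper rail. At a gate of $K$ with angles $\theta,\varphi$, let $L$ be the expected value of $d$ at the point where the rail used in $K$ meets this gate. Put
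\[
\xi=(L-\Gamma\Re o)/r,\qquad \eta=\Gamma\Im o/r .
\]
Then
\begin{equation}\label{eq:first}
\begin{aligned}
2\lambda\sin\theta&\le\xi\cos\theta-\eta\sin\theta+\Gamma\cos\varphi,\\
2(1-\lambda)\sin\theta&\le\xi\cos\theta+\eta\sin\theta+\Gamma\cos\varphi .
\end{aligned}
\end{equation}
Both are equalities if $K$ is free and both its rails have positive length.
\end{lemma}

\begin{proof}
Parametrize each cell by $(\theta^-,\theta^+,\varphi^+-\varphi^-)$ and the spacer by $w/h$. The feasible directions form a convex polyhedral cone, and none of them increases the ratios of all shortest paths to first order. By separation of convex sets, some average of these ratios has nonpositive derivative in every feasible direction. This average is our distribution.

By reversal, it suffices to treat the exit $[a,b]$ of $K$. Move $a$ forward along the circle with unit velocity $T$, and reattach the rest of the chain by the similarity that fixes $b$. Its multiplier has derivative $m=T/(a-b)=e^{-i\theta}/(2r\sin\theta)$. So the expected length minus $\Gamma|v-u|$ has derivative
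\[
\lambda+(\Gamma\ell-L)\Re m-\Gamma\Re\bigl((\ell-b)m\bigr)=\lambda-\Re\bigl((L-\Gamma b)m\bigr).
\]
This is at most $0$, and substituting $b=o-re^{i(\varphi+\theta)}$ gives the first inequality. Reflection gives the second. Under the last hypothesis, the ends can also move backward.
\end{proof}

\subsection{The Tightness Theorem}

\begin{theorem}[Tightness]\label{thm:tight}
In the extremal chain, $d$ increases at unit rate along every rail, and $|d(a_j)-d(b_j)|=|a_j-b_j|$ for every gate.
\end{theorem}

\begin{proof}
\emph{M\"obius variations.} For small $\zeta\in\mathbb C$, move the rails of a cell by
\[
z\longmapsto o+\frac{z-o}{1-\zeta(z-o)},
\]
and reattach the rest of the chain by similarities. We vary one or two cells in this way, each with its own parameter. The length of a fixed path, divided by $|v-u|$, becomes
\[
f(\zeta)=\int|g_z(\zeta)|\,|dz| .
\]
Here $z$ runs over the original path, and $g_z$ is the derivative at $z$ of the map applied there, divided by $v-u$. It is holomorphic and nonzero in $\zeta$. We note two facts.
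\begin{enumerate}
\item[(M1)] If the path uses a rail of positive length in each varied cell, then $f$ has positive Laplacian at $0$ along every complex line.
\item[(M2)] If the path uses a rail of length $0$ in a varied cell, then $\nabla f(0)\ne0$.
\end{enumerate}
For (M1), the Laplacian in a coordinate $t$ on the line is $\int|g_z|\,|\partial_t\log g_z|^2|dz|$. On the rail of a varied cell, $\partial_t\log g_z$ equals $2z\,\partial_t\zeta$ plus a constant, and $\partial_t\zeta\ne0$ for at least one cell. For (M2), say $b^-=b^+=b$. The quotient of the multipliers of the two reattaching similarities has derivative $a^+-a^-\ne0$. So we can rotate the later part about $b$ relative to the earlier part. This preserves the length of the path and changes $|v-u|$ at a nonzero rate, since $b\notin\R$.

\emph{No ascent.} In each application below, the shortest paths fall into at most two classes with ratios $f_+$ and $f_-$, and at most one varied cell is not free. We claim:
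\begin{enumerate}
\item[(M3)] No direction increases both $f_\pm$ to first order. No smooth curve $\zeta(t)$ with $\zeta(0)=0$ satisfies $f_\pm\ge\Gamma+ct^2$ for some $c>0$ and all small real $t$.
\end{enumerate}
For free cells this is (E1). Otherwise we must also maintain one constraint, say $\theta^+\ge\pi/2$. Sliding both ends of that exit forward by arc length $s$ increases $\theta^+$ at a positive rate. At $\zeta=s=0$, it changes $f_\pm$ at the rate $(1-\Gamma\cos\varphi)/\ell=0$. A direction of first-order ascent is therefore made feasible by adding a large slide. For a curve, choose the sign of $t$ so that $\theta^+$ does not decrease to first order, and take $s=c'|t|$ with $c'>0$ small. This restores the constraint and changes $f_\pm$ by only $O(c't^2)$. So (M3) follows from (E1).

\emph{Rails.} Suppose that all shortest paths use the same rail of some cell, and vary that cell. These paths keep a common ratio $f$. By (M3), $\nabla f(0)=0$. By (M2) and (M1), $f$ has a positive second derivative in some direction, contradicting (M3). So every rail of a cell lies on a shortest path. Along the spacer, $d$ increases by $w$ on both sides. If the spacer is the first or last piece, the claim about its gate now follows, since both rails of the adjacent cell are used.

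\emph{Gates.} Consider two cells separated by one gate, or by the spacer and its two gates. Suppose that no shortest path uses a gate between them.

If neither cell is free, then \eqref{eq:first} and (E3) give $\eta=1-2\lambda$ for both. They have the same $\lambda$ and the same radius, but the heights of their centers differ by $w\sin\varphi\ne0$. This is impossible.

So at least one is free, and we vary both, with $\zeta\in\mathbb C^2$. The shortest paths along their upper rails keep a common ratio $f_+$, and those along their lower rails keep a common ratio $f_-$. By (M3), some convex combination $F$ of $f_+$ and $f_-$ has $\nabla F(0)=0$. This $F$ gives positive weight to a rail of positive length in each cell: this is clear if both coefficients are positive, and follows from (M2) otherwise. As in (M1), $F$ has positive Laplacian along every complex line.

If $\nabla(f_+-f_-)(0)\ne0$, then $\{f_+=f_-\}$ is locally a real hypersurface. Its tangent space contains a complex line, and hence a vector on which the Hessian of $F$ is positive. A curve in the hypersurface with this tangent contradicts (M3).

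Otherwise both gradients vanish. By (M2) and (M1), the quadratic term of $f_\pm$ is a positive definite Hermitian form plus $\Re Q_\pm$, where $Q_\pm$ is a complex quadratic form. The form $Q_+-Q_-$ has a nonzero root in $\mathbb C^2$. Multiply this root by a unit complex number to make the common value of $Q_\pm$ nonnegative. The resulting direction contradicts (M3).

So some shortest path uses a gate between the two cells. This proves the claim, because $d(a)-d(b)$ is the same at both gates of the spacer.
\end{proof}

\section{Reduction to One Central Piece}\label{sec:structure}

\subsection{Tight Cells}

Every gate now has a \emph{near end} $p$ and a \emph{far end} $q$, with $d(q)=d(p)+2h$. Its \emph{sign} is $\eps=1$ if $p=a$ and $\eps=-1$ if $p=b$. Its \textbf{\emph{tilt}} is $\chi=\eps\varphi$, so that
\begin{equation}\label{eq:pq}
q-p=2h(\sin\chi-i\eps\cos\chi).
\end{equation}
Reversal exchanges $p$ and $q$ and preserves $\eps$ and $\chi$. If the entry or exit of a cell is a terminal, we give it the sign of the gate of that cell.

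Since $d(a)-d(b)=-2\eps h$, equation \eqref{eq:rails} shows that $\psi=\varphi-\eps\sin\theta$ has the same value at the entry and the exit of a cell. Let $C_\eps(\theta)$ be the chord of its circle with angles $\theta$ and $\varphi=\psi+\eps\sin\theta$. Both ends of this chord move strictly forward as $\theta$ increases. While they lie on the rails, the chord is tight, with sign $\eps$ and tilt
\begin{equation}\label{eq:tilt}
\chi=\eps\psi+\sin\theta .
\end{equation}
We call this motion a \textbf{\emph{slide}}. A cell whose entry and exit have the same sign is a single slide.

If the signs are opposite, \eqref{eq:rails} gives $\theta^-+\sin\theta^-\le\theta^+-\sin\theta^+$. In the case of equality, the far end of the entry is the near end of the exit. We then call the cell a \textbf{\emph{triangle}} and this point its \emph{pivot}. All other cells have two rails of positive length. For opposite signs, choose any
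\begin{equation}\label{eq:split}
t\in[\theta^-+\sin\theta^-,\ \theta^+-\sin\theta^+],\qquad\text{and solve}\quad \theta+\sin\theta=t=\theta'-\sin\theta' .
\end{equation}
The chords $C_{\eps^-}(\theta)$ and $C_{\eps^+}(\theta')$ then split the cell into a slide, a triangle and a slide.

\begin{lemma}[Triangles]\label{lem:triangle}
For a triangle, put $\Sigma=\chi^-+\chi^+$ and $\nu=(h^+-h^-)/(h^++h^-)$. Then $0<\Sigma<1.48$, and
\begin{equation}\label{eq:W}
1-\nu^2=W(\Sigma):=\frac{2(1-\sin^2\Sigma/\Sigma^2)}{1+\cos\Sigma}.
\end{equation}
The ratio of its shorter gate to its longer gate is
\[
\rho(\Sigma)=\frac{1-\sqrt{1-W(\Sigma)}}{1+\sqrt{1-W(\Sigma)}} .
\]
Both $W$ and $\rho$ are power series in $\Sigma^2$ with nonnegative coefficients and no constant term. The function $\Sigma(\nu)$ is smooth, even and concave, with $\Sigma''(0)<0$.
\end{lemma}

\begin{proof}
Take $r=1$. By \eqref{eq:tilt}, $\Sigma=h^-+h^+\le2$. The rail opposite the pivot has length $2\Sigma$. So the angle at the pivot is $\Sigma$, and the opposite chord has length $2\sin\Sigma$. The law of cosines gives $\sin^2\Sigma=\Sigma^2-2h^-h^+(1+\cos\Sigma)$, which is \eqref{eq:W}.

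With $m=\Sigma/2$, we have $W=\sec^2m-(\sin m/m)^2$. Its coefficients are nonnegative because $\sec m$ dominates $\cosh m$, and hence $\sinh m/m$, coefficientwise. Also $W(1.48)>1$. The function $\rho$ is the series in $W/4$ whose coefficients are the Catalan numbers. The last claim holds because $W$ is convex and $W'>0$.
\end{proof}

\subsection{The Second Variation}

Let $K_j$ be a free cell with $j<k$. Its \emph{left variation} keeps $G_j$ and all later pieces fixed. If $K_j$ is a triangle, we vary $\nu$. Otherwise we replace its exit by $C_{\eps^+}(\theta)$, with $\theta$ near $\theta^+$. The new cell is attached to $G_j$ by a similarity, and so is the earlier part of the chain to the new cell. The terminal $u$ moves.

All tightness relations persist, so both boundary paths remain shortest. Hence $P-\Gamma\Re(v-u)$ changes by the same amount as
\[
\Lambda=d(p)-\Gamma\Re(p-u),
\]
where $p$ is the near end of $G_j$. Since
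\begin{equation}\label{eq:height}
|v-u|-\Re(v-u)=O\bigl((\Im(v-u))^2\bigr),
\end{equation}
(E1) gives $\Lambda'=0$. We call $K_j$ \emph{left-stable} if $\Lambda''\le0$. Right variations and right-stability are defined by reversal.

\begin{lemma}[Stable cells]\label{lem:stable}
Let $K_j$ be left-stable.
\begin{enumerate}
\item[\textup{(a)}] If it is not a triangle, then $\theta^+\le\pi/2$ and $\Gamma\cos\chi^+\ge3/4$.
\item[\textup{(b)}] If it is a triangle, then $h^+>2h^-$ and $\Lambda>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By reflection, assume $\eps^+=1$. We drop the superscript $+$ and put $c=\Gamma\cos\varphi$. Let $\mu=d(p)+h$ and $Z=(o-u)/r$. Along the variation, $h$ and $\varphi$ are constant, $r=h/\sin\theta$, $(\mu/r)'=1$ and $Z'=-i\cos\theta\,Z$. By \eqref{eq:center}, $\Lambda$ differs by a constant from $hN/\sin\theta$, where
\[
N=\mu/r-\Gamma\Re Z+c\cos\theta .
\]
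At a stationary point, $\Lambda''$ has the sign of
\[
N''+N=\mu/r-\Gamma\Re Z+\eta\sin\theta+\Gamma\cos^2\theta\,\Re Z .
\]
The equalities in \eqref{eq:first} give
\begin{equation}\label{eq:equal}
\eta=1-2\lambda,\qquad \xi\cos\theta+c=\sin\theta .
\end{equation}
Thus $L=\mu+\eta h$, and stability reads
\begin{equation}\label{eq:xi}
\xi\le-\Gamma\cos^2\theta\,\Re Z .
\end{equation}
The disk meets $\R$ inside $[u,v]$, and $|\eta|\le1$. So $\Gamma\Re Z\ge\sqrt{\Gamma^2-\eta^2}>1$, and in particular $\xi\le0$.

Suppose that $\theta>\pi/2$. Let $M$ be the midpoint of $G_j$, and put $X=(L-\Gamma\Re M)/h$. Then $\xi=X\sin\theta-c\cos\theta$. By \eqref{eq:equal}, for $\pi/2\le t<\theta$,
\[
g(t):=X\cos t+c\sin t=\cos(\theta-t)+\xi\sin(\theta-t)<1 .
\]
Let $t=\theta_{j+1}^-$, which is less than $\theta$. If $t\le\pi/2$, then (E4) gives $g(\pi/2)=c\ge1$, a contradiction. If $t>\pi/2$, then $K_{j+1}$ is a cell. Adding the inequalities \eqref{eq:first} at its entry gives $X^*\cos t+c\sin t\ge1$, where $X^*$ is defined like $X$ from the value of $L$ for $K_{j+1}$. We have $X^*\ge X$, since a path can only gain length along $G_j$. As $\cos t<0$, we get $g(t)\ge1$, again a contradiction.

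So $\theta\le\pi/2$. Now \eqref{eq:equal} and \eqref{eq:xi} give $c\ge\sin\theta+\cos^3\theta\ge\sin^2\theta+\cos^4\theta\ge3/4$.

(b) By reflection, assume that the pivot $p$ is below the axis. The variation rotates the earlier part about $p$ by the increment of $\Sigma$, and scales it in proportion to $h^-/h^+$. So $\Lambda$ is a positive constant times $(h^-/h^+)\,\beta(\Sigma)$, where
\[
\beta(\Sigma)=d(p)-\Gamma\Re\bigl(pe^{i(\Sigma-\Sigma_0)}\bigr)
\]
and $d(p),p,\Sigma_0$ are the original values. At $\Sigma_0$ we have $\beta'=\Gamma\Im p<0$ and $\beta''=d(p)-\beta$. Put $l=\log\rho$.

If $h^+=h^-$, use the parameter $\nu$. Stationarity gives $\beta=0$, and $\Lambda''$ has the sign of $\beta'\,\Sigma''(0)>0$.

If $h^+<h^-$, use the parameter $\Sigma$. Stationarity of $\beta/\rho$ gives $\beta=\beta'/l'<0$. Then $\Lambda''$ has the sign of $d(p)-(1+\rho''/\rho)\beta>0$.

Hence $h^+>h^-$. Stationarity of $\rho\beta$ gives $\beta=-\beta'/l'>0$, so $\Lambda>0$. Moreover, $\Lambda''$ has the sign of $d(p)+(l''-l'^2-1)\beta$. Put $V=W'/W$. By Lemma~\ref{lem:triangle}, $V\ge2/\Sigma>1$. The function $\sqrt W$ is convex, being a Euclidean norm of nonnegative convex functions, so $V'\ge-V^2/2$. From $l'=V/\nu$ and $\nu'=-V(1-\nu^2)/(2\nu)$ we obtain
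\[
l''-l'^2\ge V^2\,\frac{1-2\nu-2\nu^2}{2\nu^3}.
\]
This is at least $3/2$ for $\nu\le1/3$. So stability forces $\nu>1/3$, that is, $h^+>2h^-$.
\end{proof}

\begin{proposition}[The central piece]\label{prop:center}
There is a piece $K_m$, which is the spacer if there is one, such that all free cells before it are left-stable and all free cells after it are right-stable.
\end{proposition}

\begin{proof}
Suppose that there is no spacer. Let $K_m$ be the first cell that is not left-stable, or the last cell if there is none. Suppose that a later cell is not right-stable. Perform the left variation of $K_m$ and the right variation of that cell together. Their contributions to $P-\Gamma\Re(v-u)$ add, so this function has zero gradient and positive definite Hessian in the two parameters. Along some line, $\Im(v-u)$ vanishes to first order. By \eqref{eq:height}, the ratio exceeds $\Gamma$ on this line, contradicting (E1).

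If there is a spacer, use its width as the second parameter. By (E3), the width does not affect $P-\Gamma\Re(v-u)$, and it changes $\Im(v-u)$ at a nonzero rate. The same argument then applies to each free cell on either side.
\end{proof}

\section{The Explicit Function $A$}\label{sec:function}

Put $\tau=0.88$. Let $A$ be the function on $[-\tau,\tau]$ with $A(-\tau)=0$ whose derivative interpolates linearly the values in the second column of Table~\ref{tab:A}. These values are exact. The function $A$ is increasing and convex, and $A''$ is nondecreasing. We set $A=0$ to the left of $-\tau$, and
\[
B(\chi)=A(\chi)+2-2U\sin\chi .
\]
The function $A$ will bound the excess at the near end of a gate, and $B$ the excess at its far end.

\begin{proposition}[Four inequalities]\label{prop:A}
\leavevmode
\begin{enumerate}
\item[\textup{(A1)}] For $|\chi|\le\tau$ and $0\le\theta\le\pi/2$,
\[
(1-\cos\theta)\bigl(1+U\sin(\chi-\theta)\bigr)\le\cos\theta\,\bigl(A(\chi)+A'(\chi)\sin\theta\bigr).
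\]
\item[\textup{(A2)}] If $\chi_1,\chi_2\in[-\tau,\tau]$ and $0<\Sigma=\chi_1+\chi_2\le1.42$, then $\rho(\Sigma)B(\chi_1)\le A(\chi_2)$. Also, $\rho(1.42)>1/2$.
\item[\textup{(A3)}] For $|\nu|\le1/3$, there are $\chi_1,\chi_2\in[0,\tau]$ with $\chi_1+\chi_2=\Sigma(\nu)$ and
\[
(1+\nu)B(\chi_1)+(1-\nu)B(\chi_2)<0 .
\]
\item[\textup{(A4)}] $A(\tau)<U\sin\tau-1$ and $B(\tau)<0$. Also, $A(\chi)<U\sin\chi$ on $[0.1,\tau]$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:numbers}. Inequalities (A1) and (A2) handle slides and triangles. The other two handle the central piece.

\section{Propagating the Bound}\label{sec:propagation}

For $|\kappa|<\pi/2$, put $\omega=(U/\Gamma)\cos\kappa\in(0,1)$, and define the \emph{excess}
\[
E_\kappa(z)=\omega\,d(z)-U\Re(e^{i\kappa}z).
\]
It vanishes at both terminals, so reversal replaces it by $-E_\kappa$. Note that
\begin{equation}\label{eq:monotone}
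E_\kappa(z)/\cos\kappa=E_0(z)+U\tan\kappa\,\Im z .
\end{equation}
For a tight chord, write $\hat\chi=\chi+\eps\kappa$. By \eqref{eq:pq},
\begin{equation}\label{eq:across}
E_\kappa(q)-E_\kappa(p)=2h(\omega-U\sin\hat\chi).
\end{equation}

\begin{definition}[Good chords]
A tight chord is \textbf{\emph{left-good}} if $E_\kappa(p)\le hA(\hat\chi)$ for every $\kappa$ with $\hat\chi\le\tau$. It is \textbf{\emph{right-good}} if $-E_\kappa(q)\le hA(\hat\chi)$ for the same $\kappa$.
\end{definition}

Reversal exchanges the two notions. The entry of $K_1$ is left-good, since its near end is $u$.

\begin{lemma}[The far end]\label{lem:far}
Consider a left-good chord with ends on opposite sides of $\R$. Then $E_\kappa(q)\le hB(\hat\chi)$ if $\hat\chi\le\tau$, and $E_\kappa(q)<0$ if $\hat\chi\ge\tau$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:across}. For the second, take $\eps=1$. The angle $\kappa_0=\tau-\chi$ lies in $(-\pi/2,\kappa]$, and $E_{\kappa_0}(q)\le hB(\tau)<0$. Since $\Im q<0$, \eqref{eq:monotone} gives $E_\kappa(q)<0$.
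\end{proof}

\begin{lemma}[Slides and triangles]\label{lem:propagate}
Left-goodness is preserved along a slide with $\theta\le\pi/2$. It also passes from the entry to the exit of a triangle with $h^+\ge2h^-$.
\end{lemma}

\begin{proof}
\emph{Slides.} Take $\eps=1$. The near end has velocity $r(1-\cos\theta)e^{i(\pi/2+\chi-\theta)}$, so for fixed $\kappa$,
\begin{equation}\label{eq:rate}
\frac{d}{d\theta}E_\kappa(p)=r(1-\cos\theta)\bigl(\omega+U\sin(\hat\chi-\theta)\bigr).
\end{equation}
We first show that $E_\kappa(p)\le0$ whenever $\hat\chi\le-\tau$. The angle $\kappa(\theta)=-\tau-\chi(\theta)$ is less than $\pi/2$ and decreases. Once it reaches $-\pi/2$, there is nothing to prove. Until then, $E_{\kappa(\theta)}(p)/\cos\kappa(\theta)$ does not increase. Indeed, \eqref{eq:rate} is nonpositive at $\hat\chi=-\tau$, because $U\sin(\tau+\theta)\ge U\cos\tau>1$. The change in $\kappa$ contributes a nonpositive amount by \eqref{eq:monotone}, since $\Im p\ge0$. The quotient starts at most $0$, so it stays at most $0$. By \eqref{eq:monotone}, the same holds for all smaller $\kappa$.

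Now fix $\kappa$. The angle $\hat\chi$ increases along the slide. While it lies in $[-\tau,\tau]$,
\[
\frac{d}{d\theta}\bigl(hA(\hat\chi)\bigr)=r\cos\theta\,\bigl(A(\hat\chi)+A'(\hat\chi)\sin\theta\bigr),
\]
which is at least \eqref{eq:rate} by (A1). Integrate from the start of the slide, or from the moment when $\hat\chi=-\tau$ if that is later.

\emph{Triangles.} The signs are opposite, so $\hat\chi^-+\hat\chi^+=\Sigma>0$. Let $z$ be the pivot, and suppose that $\hat\chi^+\le\tau$. If $\hat\chi^-\ge\tau$, then $E_\kappa(z)<0$ by Lemma~\ref{lem:far}. Otherwise both angles lie in $[-\tau,\tau]$. Since $\rho(\Sigma)\le1/2$, that lemma and (A2) give
\[
E_\kappa(z)\le h^+\rho(\Sigma)B(\hat\chi^-)\le h^+A(\hat\chi^+).\qedhere
\]
\end{proof}

\begin{proposition}[Arrival at the central piece]\label{prop:arrive}
The entry of $K_m$ is left-good, and its exit is right-good. Every gate of the chain that bounds $K_m$ has tilt greater than $0.1-\pi/2$.
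\end{proposition}

\begin{proof}
By Proposition~\ref{prop:center} and Lemma~\ref{lem:stable}, each cell before $K_m$ has $\theta^+\le\pi/2$ or is a triangle with $h^+>2h^-$. If $\theta^+\le\pi/2$ and the signs are opposite, split the cell by \eqref{eq:split} with $\theta=\theta^-$. The resulting triangle satisfies $2\sin\theta\le t=\theta'-\sin\theta'\le\sin\theta'$, so its exit is at least twice as long as its entry. Thus Lemma~\ref{lem:propagate} carries left-goodness through every cell before $K_m$.

If $K_m$ is the spacer, its gates have $\cos\chi=1/\Gamma>0.1$. Otherwise, for $m>1$, the cell $K_{m-1}$ is left-stable. If it is not a triangle, then $\cos\chi^+\ge3/(8\pi)>0.1$. If it is a triangle, then $E_0>0$ at its pivot, because $\Lambda>0$. Lemma~\ref{lem:far} then gives $\chi^-<\tau$, so $\chi^+>-\tau$. In each case the tilt exceeds $0.1-\pi/2$. Reversal gives the statements about the exit.
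\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:reduction}, it suffices to show that the extremal chain cannot exist. We first reduce the central piece to one of two configurations:
\begin{enumerate}
\item[(I)] a rectangle of width $w\ge0$, with left-good entry, right-good exit and tilt greater than $0.1-\pi/2$, where $w=0$ means a single chord;
\item[(II)] a triangle with $|\nu|\le1/3$, left-good entry and right-good exit.
\end{enumerate}

\paragraph{From the Central Piece to Two Configurations.}
If $K_m$ is the spacer, Proposition~\ref{prop:arrive} gives (I).

Suppose that $K_m$ is a cell with equal signs. Take the chord $C_\eps(\theta)$ with $\theta\in[\theta^-,\theta^+]$ closest to $\pi/2$. By Lemma~\ref{lem:propagate} and its reversal, this chord is both left-good and right-good. By \eqref{eq:tilt}, its tilt is at least that of a gate of $K_m$. This is (I).

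Suppose that the signs are opposite. Apply \eqref{eq:split} with $t$ closest to $\pi/2$. Then $\theta=\theta^-$ or $\theta\le\pi/2$, and $\theta'=\theta^+$ or $\theta'\ge\pi/2$. So the resulting triangle has left-good entry and right-good exit, and both tilts exceed $0.1-\pi/2$. If $|\nu|\le1/3$, this is (II). Otherwise Lemma~\ref{lem:propagate}, or its reversal, shows that the longer chord is good from both sides. This is (I).

\paragraph{Configuration (I).}
Let $p$ be the near end of the entry and $q$ the far end of the exit. Whenever $\hat\chi\le\tau$,
\[
2h(U\sin\hat\chi-\omega)+w(U\cos\hat\chi-\omega)=E_\kappa(p)-E_\kappa(q)\le2hA(\hat\chi).
\]
If $\chi+\pi/2>\tau$, choose $\kappa$ with $\hat\chi=\tau$. Since $U\cos\tau>1>\omega$, we get $U\sin\tau-1\le A(\tau)$. Otherwise let $\eps\kappa\to\pi/2$, so that $\omega\to0$. We get $U\sin\hat\chi\le A(\hat\chi)$ at $\hat\chi=\chi+\pi/2\in[0.1,\tau]$. Both conclusions contradict (A4).

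\paragraph{Configuration (II).}
Take $\chi_1,\chi_2$ from (A3), and define $\kappa$ by
\[
\eps^+\kappa=\chi_1-\chi^+=\chi^--\chi_2 .
\]
The first expression exceeds $-\pi/2$ and the second is less than $\pi/2$, so $\kappa$ is admissible. We have $\hat\chi^+=\chi_1$ and $\hat\chi^-=\chi_2$. At the pivot $z$, Lemma~\ref{lem:far} and its reversal give
\[
E_\kappa(z)\le h^-B(\chi_2),\qquad -E_\kappa(z)\le h^+B(\chi_1).
\]
The sum of these inequalities contradicts (A3).
\end{proof}

\section{Concluding Remarks}

With \cite{xz}, we now have $1.5932\le t_{\cD}\le1.594$. The exact value remains open.

Sections~\ref{sec:extremal} and~\ref{sec:structure} do not depend on the last digits of $U$. A smaller constant needs only a function $A$ satisfying (A1)--(A4) at that level. Rough calculations suggest that this is possible down to about $1.5935$, and that chains with small triangles near their ends approach that value. We have proved neither statement.

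\appendix

\section{Proof of the Cutting Lemma}\label{app:cut}

The \emph{body} $O_j$ of a cell is its disk. The body of a spacer is its union with the two disks that have its entry and exit as diameters. Bodies are convex. The inequality $\theta_j^+\ge\theta_{j+1}^-$ gives the following nesting property:
\begin{quote}
the part of $O_{j+1}$ behind $G_j$ lies in $O_j$, and the part of $O_j$ ahead of $G_j$ lies in $O_{j+1}$.
\end{quote}
Each piece lies ahead of its entry and behind its exit. So $[u,v]$ passes through the pieces in order. A real point of $O_j$ to the left of $u$ would be behind all gates, and would therefore lie in $O_1$. This is impossible, since $u\in\partial O_1$ and the axis enters the interior of $O_1$ to the right of $u$. With the same argument at $v$, we get $O_j\cap\R\subset[u,v]$.

Glue the pieces abstractly along the gates, ignoring any overlaps in the plane. Let $O=O_i$, and let $z'\in O_i\cap\R$ be closest to $z$. We claim that $[z,z']$ is a path in the glued surface that ends on $[u,v]$. This is clear if $z'\in K_i$. If $z'$ is behind $G_{i-1}$, then the segment meets $G_{i-1}$, by convexity of $O_i$. Its remainder lies in $O_{i-1}$ by nesting, and we repeat the argument in $K_{i-1}$. The case where $z'$ is ahead of $G_i$ is symmetric.

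So the surface contains paths from $u$ to $z$ and from $z$ to $v$ of total length at most $\ell+2\delta$. By shortcutting along $G_j$, we may keep the first in $K_1,\dots,K_j$ and the second in $K_{j+1},\dots,K_k$. Take shortest such paths. The pieces are convex, so these paths are polygonal and bend only at gate ends. Cut them at all gate ends that they contain.

A resulting segment may join two vertices of one piece. The graph distance between its ends is then at most $\pi/2$ times its length. Any other segment crosses consecutive gates at interior points. The pieces it visits form a chain with its ends as terminals, once the first and last cells are extended along their circles to these terminals. This extension replaces a gate by a longer arc, so it does not shorten any route. In both cases, the graph distance between the ends is at most $R$ times the length of the segment. Summing over the segments proves Lemma~\ref{lem:cut}.\qed

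\section{The Numerical Verification}\label{app:numbers}

We prove Proposition~\ref{prop:A} by reducing it to the entries of Tables~\ref{tab:A} and~\ref{tab:center}. Each entry comes from a value of an explicit elementary function, or from its local extremum in one variable, whose location is listed. The entries were calculated to six or seven decimals, without interval-arithmetic software, and the bounds are rounded in the safe direction.

Let $x_0<\dots<x_{22}$ be the nodes. For an interval $I=[x_j,x_{j+1}]$, on which $A''$ is constant, put
\[
e_I=\tfrac18(x_{j+1}-x_j)^2\bigl(A''+0.16\max(x_{j+1},0)\bigr).
\]
Let $e_j$ be the largest $e_I$ among the intervals that contain $x_j$. We use the fact that a function with second derivative at most $M\ge0$ falls below its chord over $I$ by at most $M|I|^2/8$.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}rllrlrlr@{}}
\toprule
&&&& \multicolumn{2}{c}{(A1)} & \multicolumn{2}{c}{(A2)}\\
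$x_j$ & $A'(x_j)$ & $A(x_j)$ & $10^5e_j\le$ & $t\approx$ & $10^5\min Q\ge$ & $\Sigma\approx$ & $10^5(A(x_j)-T_j)\ge$\\
\midrule
$-0.88$ & 0.0040 & 0 & 0 & -- & 0 & -- & 0\\
$-0.45$ & 0.0040 & 0.0017200 & 63 & 0.068 & 115 & 0.19 & 108\\
$-0.20$ & 0.0240 & 0.0052200 & 63 & 0.139 & 115 & 0.35 & 78\\
$-0.05$ & 0.0440 & 0.0103200 & 38 & 0.186 & 81 & 0.45 & 56\\
0.05 & 0.0615 & 0.0155950 & 23 & 0.220 & 28 & 0.52 & 37\\
0.13 & 0.0800 & 0.0212550 & 21 & 0.247 & 41 & 0.57 & 25\\
0.20 & 0.0982 & 0.0274920 & 18 & 0.273 & 24 & 0.62 & 21\\
0.25 & 0.1131 & 0.0327745 & 12 & 0.293 & 17 & 0.66 & 19\\
0.30 & 0.1298 & 0.0388470 & 14 & 0.314 & 15 & 0.69 & 19\\
0.35 & 0.1485 & 0.0458045 & 16 & 0.336 & 17 & 0.73 & 21\\
0.40 & 0.1695 & 0.0537545 & 17 & 0.359 & 23 & 0.77 & 25\\
0.45 & 0.1931 & 0.0628195 & 20 & 0.384 & 25 & 0.81 & 32\\
0.50 & 0.2199 & 0.0731445 & 22 & 0.411 & 27 & 0.85 & 40\\
0.55 & 0.2506 & 0.0849070 & 26 & 0.440 & 28 & 0.90 & 49\\
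0.60 & 0.2863 & 0.0983295 & 30 & 0.473 & 33 & 0.94 & 58\\
0.65 & 0.3285 & 0.1136995 & 36 & 0.510 & 43 & 0.99 & 67\\
0.70 & 0.3794 & 0.1313970 & 36 & 0.553 & 44 & 1.04 & 74\\
0.74 & 0.4290 & 0.1475650 & 28 & 0.593 & 33 & 1.08 & 74\\
0.77 & 0.4739 & 0.1611085 & 23 & 0.628 & 31 & 1.12 & 69\\
0.80 & 0.5290 & 0.1761520 & 31 & 0.669 & 76 & 1.16 & 60\\
0.83 & 0.6060 & 0.1931770 & 45 & 0.722 & 598 & 1.20 & 54\\
0.86 & 0.7200 & 0.2130670 & 45 & 0.798 & 1450 & 1.26 & 65\\
0.88 & 0.8100 & 0.2283670 & 24 & 0.868 & 358 & 1.31 & 38\\
\bottomrule
\end{tabular}
\caption{The function $A$ and the checks at its nodes. The first three columns are exact. In every row, the sixth and eighth entries are at least the fourth.}\label{tab:A}
\end{table}

\subsection{Inequality (A1)}

Put $t=\tan(\theta/2)\in[0,1]$, $\sigma=U\sin\chi$ and $c=U\cos\chi$. After multiplication by $(1+t^2)^2$, (A1) becomes
\[
Q(\chi,t):=A+2A't-2(1+\sigma)t^2+(4c-2A')t^3-Bt^4\ge0 .
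\]
Between nodes,
\[
\partial_\chi^2Q=(1-t^4)A''+2\sigma t^2(1-t^2)-4ct^3\le A''+0.16\max(\chi,0).
\]
Indeed, for $0\le\chi\le\tau$ we have $2\sigma t^2-4ct^3\le2\sigma^3/(27c^2)\le0.16\chi$. The last step holds because $\sigma^3/(c^2\chi)$ increases and $2\sigma^3/(27c^2)<0.134$ at $\tau$. It therefore suffices to show $Q(x_j,t)\ge e_j$ for $t\in[0,1]$.

At $x_0$ we have $Q\ge0.45t^2+4.05t^3-4.46t^4\ge0=e_0$. At the other nodes, $Q(x_j,0)=A(x_j)>e_j$ and $Q(x_j,1)=4(c-1)>0.06$. The cubic $\partial_tQ$ is positive at $0$, so $Q$ has at most one local minimum with $t>0$. Table~\ref{tab:A} gives its location and shows that its value exceeds $e_j$.

\subsection{Inequality (A2)}

Direct evaluation gives $\rho(1.42)=0.5121\ldots$. For $0<\Sigma\le1.42$, we claim that
\begin{equation}\label{eq:y}
1/\rho(\Sigma)\ge y(\Sigma):=12/\Sigma^2-3.4-0.051\Sigma^2+0.0032\Sigma^4-\rho(\Sigma).
\end{equation}
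Put $s=\Sigma^2$. Since $\rho+1/\rho+2=4/W$, the alternating series for the numerator and denominator of \eqref{eq:W} reduce the claim to
\[
4-s+\frac{s^2}{12}-\frac{s^3}{360}\ge
(12-1.4s-0.051s^2+0.0032s^3)\Bigl(\frac13-\frac{2s}{45}+\frac{s^2}{315}-\frac{2s^3}{14175}+\frac{2s^4}{467775}\Bigr).
\]
On expanding, the difference is at least $10^{-5}(1.5s^2+2.6s^3+5.5s^4-1.2s^5)$, which is positive for $0<s\le2.1$. This proves \eqref{eq:y}. The function $y$ decreases to $y(1.42)=1.9492\ldots$, and $y'''<0$ because $\rho'''\ge0$.

On $[-\tau,\tau]$, let $\tilde B(\chi)=A(\chi)+2-2U\min(\chi,\sin\chi)\ge B(\chi)$. This function is $C^1$, convex and decreasing, and its derivative is convex. Let $\hat B=\max(\tilde B,0)$, extended by $0$ to the right of $\tau$. It is convex. For fixed $\Sigma$, the function $\chi\mapsto\rho(\Sigma)\hat B(\Sigma-\chi)$ lies below its chords. So it suffices to show that
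\[
T_j:=\sup_{0<\Sigma\le1.42}\frac{\hat B(\Sigma-x_j)}{y(\Sigma)}\le A(x_j)-e_j .
\]
Clearly $T_0=0$. For $j\ge1$, consider $\tilde B(\Sigma-x_j)/y(\Sigma)$ for $0<\Sigma\le\min(1.42,x_j+\tau)$. It has a local maximum $T>0$ at the point $\Sigma_*$ listed in Table~\ref{tab:A}. We check that this maximum is global.

The function $H=Ty(\Sigma)-\tilde B(\Sigma-x_j)$ has a local minimum $0$ at $\Sigma_*$, and $H'$ is strictly concave. So $H$ decreases up to $\Sigma_*$, then increases, and then possibly decreases. Hence only the right endpoint needs checking. There the quotient is negative for $x_j\le0.65$. For the last seven nodes it is less than
\[
0.02,\quad 0.07,\quad 0.10,\quad 0.13,\quad 0.17,\quad 0.21,\quad 0.2275,
\]
while $T$ exceeds $0.13$, $0.14$, $0.16$, $0.17$, $0.19$, $0.212$ and $0.2279$, respectively. So $T_j=T$, and the last column of Table~\ref{tab:A} proves (A2).

\subsection{Inequalities (A3) and (A4)}

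By symmetry, assume $\nu\ge0$. For $\nu=0,\frac1{30},\dots,\frac13$, Table~\ref{tab:center} lists angles with $W(\chi_1+\chi_2)\le1-\nu^2$, that is, with $\chi_1+\chi_2\le\Sigma(\nu)$. Put $B_i=B(\chi_i)$ and $J=(1+\nu)B_1+(1-\nu)B_2$.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}rllrrr@{}}
\toprule
$30\nu$ & $\chi_1$ & $\chi_2$ & $B_1\approx$ & $B_2\approx$ & $10^5J\le$\\
\midrule
0 & 0.73908 & 0.73908 & $-0.00029$ & $-0.00029$ & $-58$\\
1 & 0.754 & 0.72357 & $-0.02866$ & 0.03002 & $-59$\\
2 & 0.768 & 0.70780 & $-0.05453$ & 0.06167 & $-60$\\
3 & 0.782 & 0.69082 & $-0.07966$ & 0.09666 & $-62$\\
4 & 0.795 & 0.67363 & $-0.10227$ & 0.13298 & $-64$\\
5 & 0.808 & 0.65520 & $-0.12416$ & 0.17292 & $-75$\\
6 & 0.820 & 0.63649 & $-0.14365$ & 0.21447 & $-80$\\
7 & 0.832 & 0.61646 & $-0.16243$ & 0.26001 & $-98$\\
8 & 0.843 & 0.59606 & $-0.17892$ & 0.30751 & $-112$\\
9 & 0.853 & 0.57521 & $-0.19326$ & 0.35714 & $-123$\\
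10 & 0.862 & 0.55384 & $-0.20564$ & 0.40912 & $-143$\\
\bottomrule
\end{tabular}
\caption{The checks for (A3). The first three columns are exact.}\label{tab:center}
\end{table}

Between consecutive rows, interpolate $\chi_1$ and $\chi_2$ linearly in $\nu$. Since $\Sigma(\nu)$ is concave, we still have $\chi_1+\chi_2\le\Sigma(\nu)$. Since $B$ is convex on $[0,\tau]$, each $B_i$ is at most its linear interpolant. Now $J=B_1+B_2-\nu(B_2-B_1)$, and $B_2-B_1$ increases by less than $0.065$ from one row to the next. Hence
\[
J\le-0.00058+\frac14\cdot\frac1{30}\cdot0.065<0 .
\]
Finally, increase $\chi_2$ to $\Sigma(\nu)-\chi_1$, which is less than $\tau$. This does not increase $J$, because $B$ is decreasing. This proves (A3).

For (A4), we have $A(\tau)=0.228367<0.22855<U\sin\tau-1$, which also gives $B(\tau)<0$. The function $U\sin\chi-A(\chi)$ is concave on $[0.1,\tau]$ and positive at both ends. This completes the proof of Proposition~\ref{prop:A}.\qed

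\end{document}
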